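\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\tI}{\tilde{\mathcal{I}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ma\~n\'e sets of contact Hamiltonian systems]{A short proof of the structure theorem for Ma\~n\'e sets of contact Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
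K.~Wang, L.~Wang and J.~Yan described the Ma\~n\'e set of a contact Hamiltonian $H(x,u,p)$, Tonelli in $p$ and Lipschitz in $u$, in terms of weak KAM solutions. We give a short proof of their theorem from the basic properties of the action function. The main point is that the Busemann function of a semi-static orbit is already a fixed point of the solution semigroup. An example shows that the Ma\~n\'e set attached to a solution has to be understood as a set of whole orbits. For Hamiltonians non-decreasing in $u$, we also give short proofs of the comparison, graph and order properties of the Aubry set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and assumptions}
For a Tonelli Hamiltonian, the semi-static curves of Ma\~n\'e \cite{Mn} are the curves calibrated by the weak KAM solutions of Fathi \cite{Fa}; see also \cite{CI}. Wang, Wang and Yan carried this correspondence over to the contact system
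\begin{equation}\label{CH}\tag{CH}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=p\cdot H_p-H
\end{equation}
by means of their implicit variational principle \cite{WWY,WWY1}. They treated Hamiltonians strictly increasing in $u$ in \cite{WWY2}, and Lipschitz dependence on $u$ in \cite[Theorem 1.3, Remark 1.4]{II}. The latter result is the subject of this paper. It is used by Ni and Wang in \cite{NW}. Ruan, Wang and Yan \cite[Theorem 1.1]{RWY} also prove the decomposition of the Ma\~n\'e set, as part of an extension of \cite{WWY2} to the non-monotone case. A recent summary is in \cite[Section 2]{WYZ}.

Throughout, $M$ is a closed connected Riemannian manifold, and $H=H(x,u,p)$ is a $C^3$ function on $T^*M\times\R$ with the following properties.
\begin{itemize}
\item[\textbf{(H1)}] \emph{Strict convexity}: $H_{pp}$ is positive definite.
\item[\textbf{(H2)}] \emph{Superlinearity}: each $H(x,u,\cdot)$ is superlinear.
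\item[\textbf{(H3)}] \emph{Lipschitz dependence}: $|H_u|\le\lambda$ for some constant $\lambda$.
\item[\textbf{(A)}] \emph{Admissibility}: $H(x,v,Dv)=0$ has a viscosity solution.
\end{itemize}
The action functions $h_{x,u}$ and $h^{x,u}$, the semigroups $T^\pm_t$, and the sets $\cS_-$ and $\cS_+$ of backward and forward weak KAM solutions are recalled in Appendix \ref{gene}. The properties (P1)--(P5) listed there are all that we take from the contact theory. We write $\Phi_t$ for the local flow of \eqref{CH}, $\pi$ for the projection to $M$, and $z(t)=(x(t),u(t),p(t))$ for an orbit.

\subsection{Ma\~n\'e sets}

\begin{definition}[\cite{II,NW}]\label{def}
An orbit defined on an interval $J$ is \emph{semi-static on $J$} if
\begin{equation}\label{semi}
u(t_2)=\inf_{s>0}h_{x(t_1),u(t_1)}(x(t_2),s)
\end{equation}
for all $t_1\le t_2$ in $J$, and $s=t_2-t_1$ attains the infimum when $t_1<t_2$. The sets $\tN^-$, $\tN^+$ and $\tN$ consist of the points whose orbit is defined and semi-static on $(-\infty,0]$, $[0,+\infty)$ and $\R$ respectively. The last one is the \emph{Ma\~n\'e set}.
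\end{definition}

For $v\in\cS_-\cup\cS_+$, the pseudograph $G_v$ is the closure of the set of points $(x,v(x),Dv(x))$ with $v$ differentiable at $x$. Let $\tN_v$ be the union of the orbits of $\tN$ that are contained in $G_v$. For $v_\pm\in\cS_\pm$ put
\begin{gather*}
\tS_{v_\pm}=\bigcap_{t\ge0}\Phi_{\pm t}(G_{v_\pm}),\qquad
\I_{v_\pm}=\Big\{x:\ v_\pm(x)=\lim_{t\to+\infty}T^\mp_tv_\pm(x)\Big\},\\
\tI_{v_\pm}=\big\{(x,v_\pm(x),Dv_\pm(x)):\ x\in\I_{v_\pm}\big\}.
\end{gather*}
The proof will show that the orbits, limits and derivatives in these formulas exist. The pair $(v_-,v_+)$ is \emph{conjugate} if $T^+_tv_-\to v_+$ and $T^-_tv_+\to v_-$ as $t\to+\infty$.

\begin{theorem}[Wang--Wang--Yan \cite{II}]\label{main}
Assume {\rm(H1)--(H3)} and {\rm(A)}.
\begin{itemize}
\item[(1)] {\bf Covering property}: $\tN^\pm=\bigcup_{v_\pm\in\cS_\pm}G_{v_\pm}$ and $\pi\tN^\pm=M$.
\item[(2)] {\bf Local characterizations}: $\tN_{v_\pm}=\tI_{v_\pm}=\tS_{v_\pm}$ for all $v_\pm\in\cS_\pm$. For a conjugate pair, $\tN_{v_-}=\tN_{v_+}=G_{v_-}\cap G_{v_+}$.
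\item[(3)] {\bf Global characterizations}: the sets $\tN^\pm$ and $\tN$ are non-empty and closed, and
\[
\tN=\bigcup_{v_-\in\cS_-}\tN_{v_-}=\bigcup_{v_+\in\cS_+}\tN_{v_+}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{reading}
In \cite{II}, the set $\tN_v$ is written $\tN\cap G_v$ and is treated as flow-invariant. This is correct if the intersection is taken orbit by orbit, as above. If it is taken point by point, (1) and (3) remain true, since $\tN_v\subseteq\tN\cap G_v\subseteq\tN$. Item (2), however, becomes false even for $H$ independent of $u$; see Remark \ref{example}. The invariant set is also the one used in \cite{RWY}.
\end{remark}

The proof in \cite{II} attaches to a semi-static orbit a Busemann function $w$, modelled on \cite{CI}. It obtains a solution as $\lim_{t\to+\infty}T^-_tw$, after separate estimates for $w$ and for $T_t^-w$. It then uses a description of reachable gradients from the theory of semiconcave functions, and the results of \cite{WWY2} on the invariance of pseudographs and on the set $\{v_-=v_+\}$.

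We keep the function $w$ and observe that $T^-_tw=w$. Thus no limit is needed, and the regularity of $w$ follows from the fixed point equation. The inequality \eqref{shift} behind this observation is used in \cite{II} for the estimates, and in \cite[Proposition 3.1]{WYZ} to build time-dependent solutions from a given stationary one. The rest of the theorem follows by describing each set as a set of orbits on the graph of a solution. For this we need one first variation, which adapts Fathi's proof of differentiability along calibrated curves \cite{Fa}. Neither semiconcavity nor the above results of \cite{WWY2} are used.

\subsection{Aubry sets and Mather sets}
An orbit of $\tN$ is \emph{static} if \eqref{semi} holds for all $t_1,t_2\in\R$, in either order. The static orbits form the \emph{Aubry set} $\tA$, and we put $\A_v=\pi(\tA\cap G_v)$, with the ordinary intersection. The \emph{Mather set} $\tM$ is the closure of the union of the supports of the invariant probability measures on the sets $\tN_v$, $v\in\cS_-$. The following results of \cite[Theorems 1.5--1.8]{II} are short consequences of the proof of Theorem \ref{main}.

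\begin{theorem}\label{aubry}
Assume in addition that $H_u\ge0$, and let $v,w\in\cS_-$.
\begin{itemize}
\item[(1)] {\bf Asymptotic behavior and inclusions}: $\tA$ is closed, and it contains the $\alpha$-limit sets of points of $\tN^-$ and the $\omega$-limit sets of points of $\tN^+$. Moreover $\emptyset\ne\tM\subseteq\tA\subseteq\tN$.
\item[(2)] {\bf Comparison property}: if $w\le v$ on $\A_v$, then $w\le v$ on $M$.
\item[(3)] {\bf Graph property}: two static orbits with the same $x(0)$ have the same $x(t)$ and the same $p(t)$ for all $t$.
\item[(4)] {\bf Partially ordered relation}: if $w\le v$ on $\A_w$, then $\A_w\subseteq\A_v$.
\end{itemize}
\end{theorem}

The assertion about $p$ in (3) is obtained in \cite{II} only for Hamiltonians of the form $f(x,u)+g(x,p)$.

Section \ref{mane} contains the whole proof of Theorem \ref{main}. Section \ref{aub} proves Theorem \ref{aubry}.

\section{Ma\~n\'e sets}\label{mane}

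We say that an orbit \emph{runs on} a function $v$ during $J$ if it is defined on $J$ and $u(t)=v(x(t))$ for all $t\in J$. By (P5), each $v\in\cS_-$ satisfies
\begin{equation}\label{sub}
v(y)\le h_{x,v(x)}(y,s)\qquad(x,y\in M,\ s>0).
\end{equation}
By (P4), and by (P1) when $t_1=t_2$, an orbit is semi-static on $J$ if and only if
\begin{equation}\label{S}
u(t_2)\le h_{x(t_1),u(t_1)}(x(t_2),s)\qquad(t_1\le t_2\text{ in }J,\ s>0).
\end{equation}
We argue with backward solutions. The forward statements follow by the time reversal described in Appendix \ref{gene}. Assumption (A) is used only for non-emptiness.

\subsection{A Busemann backward weak KAM solution}
By (P2), the map $u\mapsto h_{x,u}(y,t)$ extends to an increasing homeomorphism of $[-\infty,+\infty]$. Hence formula \eqref{T} defines $T^-_t$ on all functions $M\to[-\infty,+\infty]$, and \emph{$T^-_t$ commutes with arbitrary infima}.

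\begin{lemma}\label{bound}
Let $v:M\to[-\infty,+\infty]$ satisfy $T^-_1v=v$, and let $|v(x_0)|\le R$ at some point $x_0$. Then $v$ is bounded and Lipschitz, with constants depending only on $R$.
\end{lemma}

\begin{proof}
The equation gives \eqref{sub} for $s=1$. Applying it in both directions between $x_0$ and $y$, and using (P2), we get
\[
h^{x_0,v(x_0)}(y,1)\le v(y)\le h_{x_0,v(x_0)}(y,1).
\]
This bounds $v$. By (P1), $v=\inf_xh_{x,v(x)}(\cdot,1)$ is then an infimum of equi-Lipschitz functions.
\end{proof}

\begin{proposition}\label{buse}
Let $J=(-\infty,0]$ or $J=\R$. An orbit is semi-static on $J$ if and only if it runs on some $v\in\cS_-$ during $J$.
\end{proposition}

\begin{proof}
If the orbit runs on $v\in\cS_-$, then \eqref{sub} gives \eqref{S}. Conversely, let it be semi-static. Write $h_\tau=h_{x(\tau),u(\tau)}$ and define
\[
v(y)=\inf_{\tau\in J,\ s>0}h_\tau(y,s).
\]
For $\tau\in J$ and $t>0$ we have $\tau-t\in J$ and $h_{\tau-t}(x(\tau),t)=u(\tau)$. So (P3) gives
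\begin{equation}\label{shift}
h_{\tau-t}(y,s+t)\le h_\tau(y,s).
\end{equation}
Hence the infimum is unchanged if we restrict it to $\tau\le\sigma$ for a given $\sigma\in J$, or to $s>t$ for a given $t>0$. The first restriction and \eqref{semi} give $v(x(\sigma))=u(\sigma)$. The second restriction and (P3) give
\[
T^-_tv=\inf_{\tau\in J,\ s>0}T^-_t\big[h_\tau(\cdot,s)\big]=\inf_{\tau\in J,\ s>0}h_\tau(\cdot,s+t)=v.
\]
By Lemma \ref{bound}, $v$ is finite and continuous, so $v\in\cS_-$.
\end{proof}

\subsection{Covering property}
In this subsection and the next, fix $v\in\cS_-$. It is Lipschitz by Lemma \ref{bound}.

\begin{lemma}\label{touch}
We have $v(y)=h_{x,v(x)}(y,t)$ if and only if some orbit with $x(0)=x$ and $x(t)=y$ runs on $v$ during $[0,t]$.
\end{lemma}

\begin{proof}
Such an orbit gives the equality by \eqref{sub} and (P4). Conversely, assume the equality and take an orbit realizing $h_{x,v(x)}(y,t)$ in (P4). For $0<s<t$, \eqref{sub} and (P4) give
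\begin{gather*}
v(x(s))\le h_{x,v(x)}(x(s),s)\le u(s),\\
h_{x(s),u(s)}(y,t-s)\le u(t)=v(y)\le h_{x(s),v(x(s))}(y,t-s).
\end{gather*}
By (P2), the second line implies $u(s)\le v(x(s))$.
\end{proof}

\begin{lemma}\label{var}
Let an orbit with $x(0)=y$ run on $v$ during $[-\delta,0]$, where $\delta>0$. Then, in a chart,
\begin{equation}\label{super}
v(y+k)-v(y)\le p(0)\cdot k+o(|k|).
\end{equation}
If it runs on $v$ during $[0,\delta]$, the opposite inequality holds. Consequently:
\begin{itemize}
\item[(a)] in either case $|p(0)|\le\operatorname{Lip}(v)$, and $p(0)=Dv(y)$ if $Dv(y)$ exists;
\item[(b)] if one orbit running on $v$ arrives at $y$ and another leaves from $y$, then $Dv(y)$ exists, and both are pieces of the orbit of $(y,v(y),Dv(y))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eps=|k|^{1/2}$ and $\gamma(t)=x(t)+(1+t/\eps)k$ for $t\in[-\eps,0]$. Inequality \eqref{dom} holds for $\gamma$, and it is an equality for $x(\cdot)$ because $\dot u=L$. The two curves start at the same point, so subtraction gives
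\[
v(y+k)-v(y)\le\int_{-\eps}^0\Big[L\big(\gamma,v(\gamma),\dot x+k/\eps\big)-L\big(x,v(x),\dot x\big)\Big]dt.
\]
Since $v$ is Lipschitz, the change in the first two arguments of $L$ contributes $O(|k|)$ to the integrand. Since $\eps\to0$, $k/\eps\to0$ and $p=L_{\dot x}$ along the orbit, the change in the velocity contributes $p(0)\cdot k/\eps+o(|k|/\eps)$, uniformly in $t$. Integration gives \eqref{super}. On $[0,\eps]$, the curve $x(t)+(1-t/\eps)k$ gives in the same way $v(y)-v(y+k)\le-p(0)\cdot k+o(|k|)$.

Each of the two inequalities implies (a). In (b) they hold together, which forces the two momenta to coincide and to be the derivative of $v$ at $y$.
\end{proof}

\begin{proposition}\label{pseudo}
The pseudograph $G_v$ is the set of points whose orbit runs on $v$ during $(-\infty,0]$. It is compact, and $\pi G_v=M$.
\end{proposition}

\begin{proof}
Let $K$ be this set of points. By Lemma \ref{var}(a), their backward orbits stay in one compact set. A limit of such orbits is therefore defined on $(-\infty,0]$ and runs on $v$. So $K$ is compact.

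For each $y\in M$, the infimum in $v(y)=T^-_1v(y)$ is attained. By Lemma \ref{touch}, some orbit arrives at $y$ after running on $v$ for one unit of time. Repeat this at its starting point, and so on. By Lemma \ref{var}(b), the pieces form a single orbit. Thus $\pi K=M$.

If $Dv(y)$ exists, the point of $K$ above $y$ is $(y,v(y),Dv(y))$, by Lemma \ref{var}(a). Taking the closure gives $G_v\subseteq K$. Conversely, if $z(0)\in K$, then $z(t)\in G_v$ for all $t<0$ by Lemma \ref{var}(b). Letting $t\to0^-$ gives $z(0)\in G_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Propositions \ref{buse} and \ref{pseudo} give the formula for $\tN^-$, and time reversal gives the one for $\tN^+$. Every pseudograph projects onto $M$. Finally, $\cS_-\ne\emptyset$ by (A), and an element of $\cS_+$ is produced in Step 3 below.
\end{proof}

\subsection{Local characterizations}

\begin{proof}[Proof of Theorem \ref{main}(2)]
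Let $Z_v$ be the set of points whose orbit runs on $v$ during $\R$. We show that all three sets are equal to $Z_v$.

\smallskip\noindent\textbf{Step 1}: $\tS_v=\tN_v=Z_v\neq\emptyset$.
By Proposition \ref{pseudo}, $\Phi_{-t}(G_v)$ consists of the points whose orbit runs on $v$ during $(-\infty,t]$. These sets are non-empty, compact and decreasing in $t$. So $\tS_v=Z_v$, and this set is non-empty and compact. By the same proposition, $Z_v$ is the union of the complete orbits contained in $G_v$. These are semi-static by Proposition \ref{buse}, so $Z_v=\tN_v$.

\smallskip\noindent\textbf{Step 2}: $\tI_v=Z_v$.
By (P2), inequality \eqref{sub} is equivalent to $h^{y,v(y)}(x,s)\le v(x)$, with the same cases of equality. Take the maximum over $y$ and apply Lemma \ref{touch}. We find that $T^+_tv(x)\le v(x)$, with equality exactly when some orbit leaves from $x$ and runs on $v$ during $[0,t]$. In particular $T^+_{t+s}v=T^+_tT^+_sv\le T^+_tv$. So $x\in\I_v$ if and only if such an orbit exists for every $t>0$.

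Some orbit running on $v$ also arrives at $x$, since $\pi G_v=M$. By Lemma \ref{var}(b), it follows that $x\in\I_v$ if and only if $Dv(x)$ exists and $(x,v(x),Dv(x))\in Z_v$. By the same lemma, every point of $Z_v$ has this form.

\smallskip\noindent\textbf{Step 3}: $\lim_{t\to+\infty}T^+_tv\in\cS_+$.
This is known (see \cite[Proposition 2.4]{WYZ}), and it follows at once from the above. Choose $x_0\in\I_v$. Then $T^+_tv(x_0)=v(x_0)$ for all $t$, so
\[
h^{x_0,v(x_0)}(\cdot,1)\le T^+_1T^+_tv\le T^+_tv\le v.
\]
The monotone family $T^+_tv$ is thus bounded. By (P1) it is equi-Lipschitz for $t\ge1$, so it converges uniformly. Each $T^+_s$ is continuous in the uniform norm, again by (P1), and therefore fixes the limit.

\smallskip\noindent\textbf{Step 4}: conjugate pairs.
For such a pair, $v_+\le v_-$ by Step 2, and $\I_{v_-}=\I_{v_+}=\{v_-=v_+\}$. On this set both functions are differentiable and $v_--v_+$ is minimal, so their derivatives agree. Hence $\tI_{v_-}=\tI_{v_+}\subseteq G_{v_-}\cap G_{v_+}$. Conversely, let $(x,u,p)\in G_{v_-}\cap G_{v_+}$. Then $u=v_-(x)=v_+(x)$, so $x\in\I_{v_-}$. Proposition \ref{pseudo} and Lemma \ref{var}(a) give $p=Dv_-(x)$.
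\end{proof}

\subsection{Global characterizations}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Proposition \ref{buse} with $J=\R$ says that $\tN=\bigcup_{v\in\cS_-}Z_v$. With Step 1 and time reversal, this gives both decompositions and $\emptyset\ne\tN\subseteq\tN^\pm$.

Let $J=(-\infty,0]$ or $\R$, and let $z_n(\cdot)$ be orbits semi-static on $J$ with $z_n(0)\to z$. They run on solutions $v_n\in\cS_-$, and $v_n(x_n(0))=u_n(0)$ is bounded. By Lemmas \ref{bound} and \ref{var}(a), all these orbits stay in one compact set. So the orbit of $z$ is defined on $J$ and is their pointwise limit. Condition \eqref{S} passes to the limit by (P1). Hence $\tN^-$ and $\tN$ are closed, and so is $\tN^+$ by time reversal.
\end{proof}

\begin{remark}\label{example}
Here is the example announced in Remark \ref{reading}. Let $H=\frac12(p^2-\sin^2x)$ on the circle of length $2\pi$. The functions $1\pm\cos x$ are classical solutions. Since $T^-_t$ commutes with infima, $v=1-|\cos x|$ belongs to $\cS_-$. The point $z=(1,1-\cos1,\sin1)$ lies in $G_v$. Its orbit is given by $\dot x=p=\sin x$ and $u=1-\cos x$, so $z\in\tN$ by Proposition \ref{buse}. But $u(t)\to2>\max v$ as $t\to+\infty$, so the orbit leaves $G_v$. Thus $z$ lies in the pointwise intersection $\tN\cap G_v$ and not in $\tS_v$.
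\end{remark}

\section{Aubry sets and Mather sets}\label{aub}

We now assume $H_u\ge0$, that is, $L_u\le0$, and prove Theorem \ref{aubry}. Formula \eqref{h} and (P2) give
\begin{equation}\label{nonexp}
h_{x,u+c}(y,t)\le h_{x,u}(y,t)+c\qquad(c\ge0).
\end{equation}
An orbit of $\tN$ runs on some element of $\cS_-$. By \eqref{sub}, it is therefore static if and only if
\begin{equation}\label{ret}
\inf_{s>0}h_{x(t_1),u(t_1)}(x(t_2),s)\le u(t_2)
\end{equation}
for all $t_1,t_2$. For $t_1<t_2$, every orbit satisfies \eqref{ret}, by (P4). Given an orbit and $v\in\cS_-$, put $d_v(t)=v(x(t))-u(t)$. By \eqref{sub}, (P2) and \eqref{nonexp},
\begin{equation}\label{gap}
d_v(t_2)\le\max\{d_v(t_1),0\}\qquad\text{whenever \eqref{ret} holds.}
\end{equation}

\subsection{Asymptotic behavior and inclusion relations}
Let $z$ be a limit of points of $\tA$, or a point of one of the limit sets in (1). In the first case $z\in\tN$ because $\tN$ is closed. In the second case $z\in\tN$ because the limit set is an invariant subset of a compact pseudograph. We check \eqref{ret} for the orbit of $z$.

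Fix $t_1,t_2$. There are points
\[
(y_n,a_n)\to(x(t_1+1),u(t_1+1)),\qquad (y_n',a_n')\to(x(t_2-1),u(t_2-1))
\]
and times $s_n>0$ with $h_{y_n,a_n}(y_n',s_n)\le a_n'+o(1)$. In the first case, take these points on the approximating static orbits. In the second, take them on the given half-orbit, the first point earlier than the second. By (P1),
\[
h_{x(t_1),u(t_1)}(y_n,1)=a_n+o(1),\qquad h_{y_n',a_n'}(x(t_2),1)=u(t_2)+o(1).
\]
Composing the three estimates by (P3), (P2) and \eqref{nonexp} gives
\[
h_{x(t_1),u(t_1)}(x(t_2),s_n+2)\le u(t_2)+o(1).
\]
Hence $z\in\tA$.

Each $\tN_v$ is non-empty, compact and invariant, so it carries an invariant probability measure. Recurrent points are dense in the support of any such measure, and each lies in its own $\omega$-limit set. As $\tA$ is closed, $\emptyset\ne\tM\subseteq\tA$. This proves (1).

\subsection{Comparison property}
Given $y\in M$, take an orbit with $z(0)\in G_v$ and $x(0)=y$. For $t\le0$ we have $d_w(t)=(w-v)(x(t))$. By (1), $z(t_n)$ converges to a point of $\tA\cap G_v$ for some sequence $t_n\to-\infty$. So $\lim d_w(t_n)\le0$, and \eqref{gap} gives $w(y)-v(y)=d_w(0)\le0$. This proves (2).

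\subsection{Graph property and partially ordered relation}

\begin{lemma}\label{lift}
Let $(x(t),u(t),p(t))$ be a static orbit, and let $v\in\cS_-$ satisfy $c:=d_v(0)\ge0$. Then $(x(t),u(t)+c,p(t))$ is a static orbit, and it lies in $G_v$ at time $0$.
\end{lemma}

\begin{proof}
Suppose $c=0$. Then $d_v\le0$ by \eqref{gap}. For $t<0$ we have
\[
h_{x(t),u(t)}(x(0),-t)=u(0)=v(x(0))\le h_{x(t),v(x(t))}(x(0),-t),
\]
so $d_v(t)\ge0$ by (P2). Thus the orbit runs on $v$ during $(-\infty,0]$, and Proposition \ref{pseudo} applies.

Suppose $c>0$. Applying \eqref{gap} to $(0,t)$ and to $(t,0)$ gives $d_v\equiv c$. By \eqref{dom},
\[
L(x,u,\dot x)=\dot u=\tfrac{d}{dt}v(x(t))\le L(x,u+c,\dot x).
\]
Since $L_u\le0$, equality holds, and $L_u(x,\cdot,\dot x)=0$ on $[u,u+c]$. The non-negative function $L(\cdot,u(t),\cdot)-L(\cdot,u(t)+c,\cdot)$ vanishes at $(x(t),\dot x(t))$, and so does its differential. Hence $L$ and its first derivatives agree at $(x,u,\dot x)$ and $(x,u+c,\dot x)$. It follows that the shifted curve solves \eqref{EL}. It runs on $v$ during $\R$, so it lies in $\tN_v$. It satisfies \eqref{ret} by \eqref{nonexp}, so it is static.
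\end{proof}

For (3), let $z_1,z_2$ be static orbits with $x_1(0)=x_2(0)=y$ and $c=u_2(0)-u_1(0)\ge0$. Choose $v\in\cS_-$ on which $z_2$ runs during $\R$. By Lemma \ref{var} and Proposition \ref{pseudo}, $z_2(0)$ is the only point of $G_v$ above $y$. Lemma \ref{lift} then gives $z_2=(x_1,u_1+c,p_1)$.

For (4), let $y\in\A_w$, and take a static orbit with $x(0)=y$ and $u(0)=w(y)\le v(y)$. Lemma \ref{lift} provides a point of $\tA\cap G_v$ above $y$. The proof of Theorem \ref{aubry} is complete.

\appendix
\section{Generalities}\label{gene}

Here only (H1)--(H3) are assumed. Let $L(x,u,\dot x)$ be the Legendre transform of $H$ in $p$. In local coordinates, \eqref{CH} is equivalent to
\begin{equation}\label{EL}
p=L_{\dot x},\qquad \dot p=L_x+L_u\,p,\qquad \dot u=L.
\end{equation}
A continuous function $v$ belongs to $\cS_-$ (resp.\ $\cS_+$) if
\begin{equation}\label{dom}
v(\gamma(b))-v(\gamma(a))\le\int_a^bL(\gamma,v(\gamma),\dot\gamma)\,dt
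\end{equation}
for all piecewise $C^1$ curves, and every point of $M$ is $\gamma(0)$ for a $C^1$ curve on $(-\infty,0]$ (resp.\ $[0,+\infty)$) along which equality holds.

\subsection{Action functions}
The forward action function of \cite{WWY} satisfies
\begin{equation}\label{h}
h_{x,u}(y,t)=u+\inf_\gamma\int_0^tL\big(\gamma(s),h_{x,u}(\gamma(s),s),\dot\gamma(s)\big)\,ds,
\end{equation}
where $\gamma$ ranges over the Lipschitz curves from $x$ to $y$. The backward action function $h^{x,u}$ is determined by (P2) below. Properties (P1)--(P4) and the semigroups come from \cite{WWY,WWY1}; see also \cite[Section 3.1]{NW}. For the fixed point description in (P5), see \cite{SWY} and \cite[Proposition 2.7]{WWY2}. It is stated with Lipschitz dependence on $u$ in \cite[Section 2]{WYZ}.
\begin{itemize}
\item[(P1)] \emph{Regularity.} Both $h_{x,u}(y,t)$ and $h^{x,u}(y,t)$ are locally Lipschitz in $(x,u,y,t)\in M\times\R\times M\times(0,+\infty)$, and $h_{x,u}(x,t)\to u$ as $t\to0^+$.
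\item[(P2)] \emph{Monotonicity and reversibility.} The map $u\mapsto h_{x,u}(y,t)$ is an increasing homeomorphism of $\R$, with inverse $a\mapsto h^{y,a}(x,t)$.
\item[(P3)] \emph{Markov property.} $h_{x,u}(y,s+t)=\inf_{y'\in M}h_{y',h_{x,u}(y',s)}(y,t)$ for $s,t>0$.
\item[(P4)] \emph{Minimality.} $h_{x,u}(y,t)$ is the minimum of $u(t)$ over the orbits of \eqref{CH} on $[0,t]$ with $x(0)=x$, $u(0)=u$ and $x(t)=y$.
\item[(P5)] \emph{Solution semigroups.} The operators
\begin{equation}\label{T}
T^-_t\varphi(y)=\inf_{x\in M}h_{x,\varphi(x)}(y,t),\qquad T^+_t\varphi(x)=\sup_{y\in M}h^{y,\varphi(y)}(x,t)
\end{equation}
form semigroups on $C(M,\R)$. The set $\cS_\pm$ consists of the common fixed points of the $T^\pm_t$, $t>0$. The elements of $\cS_-$ are the viscosity solutions of $H(x,v,Dv)=0$.
\end{itemize}

\subsection{Time reversal}
The Hamiltonian $\bar H(x,u,p)=H(x,-u,-p)$ also satisfies (H1)--(H3). Its orbits are the curves $(x(-t),-u(-t),-p(-t))$, where $(x,u,p)$ is an orbit of $H$. By (P4) and (P2), its forward action function is
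\[
\bar h_{x,u}(y,t)=-h^{x,-u}(y,t).
\]
Hence $\bar T^\mp_t(-\varphi)=-T^\pm_t\varphi$ and $\bar\cS_\mp=-\cS_\pm$. The map $(x,u,p)\mapsto(x,-u,-p)$ sends $G_v$ to $G_{-v}$. Finally, by (P2), condition \eqref{S} can be written as $u(t_1)\ge h^{x(t_2),u(t_2)}(x(t_1),s)$, which is \eqref{S} for the reversed orbit. So every forward statement for $H$ is the corresponding backward statement for $\bar H$.

\end{document}
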